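\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\kr}{\Bbbk}
\newcommand{\gJ}{\mathcal{J}}
\newcommand{\gL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\sus}{\subseteq}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Resolutions of co-letterplace ideals]
{Resolutions of co-letterplace ideals by elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D'Al\`i, Fl{\o}ystad and Nematbakhsh found the minimal free resolution
of every co-letterplace ideal. We give a short and elementary proof of
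their theorem. Any nonzero homogeneous cycle in their complex can be
changed by a boundary so that it involves fewer elements of the ground
set, and exactness follows by induction. The proof uses nothing from
homological algebra except that the Koszul differential squares to zero.

The exchange lemma behind this reduction also gives their simplicial
spheres generalizing Bier spheres.
\end{abstract}

\maketitle

\section*{Introduction}

Co-letterplace ideals go back to Ene, Herzog and Mohammadi \cite{EHM}.
Fl{\o}ystad, Greve and Herzog \cite{FGH} attached one to every poset
ideal of isotone maps, and showed that they specialize to many familiar
monomial ideals. Their minimal free resolutions were determined by
D'Al\`i, Fl{\o}ystad and Nematbakhsh \cite[Theorem 4.5]{DFN}. The present
note gives a new proof of this theorem.
\begin{itemize}
\item We prove it in full generality by an elimination in two steps,
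performed directly on cycles. The whole proof consists of
Lemma \ref{lem:exchange} and Subsection \ref{subsec:res}, and it relies
on no earlier result about these ideals.
\item We check that the complex is the one described in \cite{DFN} in
terms of a canonical module, Proposition \ref{prop:dictionary} and
Subsection \ref{subsec:can}.
\item For completeness we also derive the balls and spheres of
\cite{DFN} from the same lemma, Section \ref{sec:spheres}.
\end{itemize}

Let $P$ be a finite poset and $\gJ$ a poset ideal of isotone maps from
$P$ to $[n] = \{1 < \cdots < n\}$. The co-letterplace ideal $L(\gJ)$ has
the generators
\[ \prod_{p \in P} x_{p,\phi(p)}, \qquad \phi \in \gJ. \]
Its resolution has one basis element for each product of nonempty sets
$\prod_{p \in P} A(p)$ contained in $\gJ$. The differential is the Koszul
differential, with the terms left out in which some $A(p)$ would become
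empty.

The earlier proofs known to us start from the fact that $L(\gJ)$ has
linear quotients, and so a linear resolution, and then identify this
resolution. In \cite{DFN} this is done by computing the canonical module
of the Alexander dual and applying a theorem of Yanagawa \cite{Yan}.
Nematbakhsh \cite{Nem} shortens the computation by linkage, and obtains
the first linear strand for every $d$-partite $d$-uniform clutter.
Fl{\o}ystad, Gabrielsen and Mafi \cite{FGM} show that if the ideal of
such a clutter has a linear resolution, then the resolution is cellular,
supported on a subcomplex of a product of simplices. Lu and Wang
\cite[Theorem 4.4]{LW} treat a generalization of $L(\gJ)$ by Betti
splittings and mapping cones, for which they construct the comparison
maps. Our proof needs neither linear quotients nor any of these tools.
That the resolution is linear comes out as a consequence.

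The ideas we use have clear precedents. The exchange in
Lemma \ref{lem:exchange} is the one that gives linear quotients in
\cite[Theorem 5.1]{FGH}, and the element we eliminate with corresponds to
the splitting variable of \cite{LW}. Closest in spirit are the works of
Dochtermann and Engstr\"om \cite{DE} and of Braun, Browder and Klee
\cite{BBK} on related ideals, which extend the complexes of boxes of Nagel
and Reiner \cite{NR}. They contract a cell complex by pairs of closure
operators, one adding a vertex to a factor and the other deleting
vertices from it, and then apply the acyclicity criterion for cellular
resolutions. Our two steps are an algebraic counterpart of such a pair.
For cointerval graphs Sk\"oldberg \cite{Sko} gives a contracting homotopy
by algebraic Morse theory. Our contribution is the observation that for
co-letterplace ideals the argument can be run on a single cycle. The
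second step then comes for free, and no cell complex, matching or
comparison map has to be built.

\medskip
Section \ref{sec:pre} fixes notation. Section \ref{sec:boxes} describes
the sets indexing the resolution and proves the exchange lemma. The main
theorem is in Section \ref{sec:res}, and Section \ref{sec:spheres} is on
balls and spheres.

\section{Co-letterplace ideals of posets} \label{sec:pre}

Throughout, $\kr$ is a field, $P$ is a nonempty finite poset and
$n \geq 1$. Put $V = P \times [n]$ and $S = \kr[x_a \mid a \in V]$, with
its $\mathbb{N}^V$-grading. For $A \sus V$ write
$m_A = \prod_{a \in A} x_a$ and $A^c = V \setminus A$. Any map
$\phi \colon P \to [n]$ has a graph
$\Gamma\phi = \{(p,\phi(p)) \mid p \in P\} \sus V$.

The map $\phi$ is {\it isotone} if $p \leq q$ implies
$\phi(p) \leq \phi(q)$. The isotone maps, compared pointwise, form a poset
$\Hom(P,[n])$. We fix a nonempty {\it poset ideal} $\gJ$ in it: an isotone
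map which lies below a member of $\gJ$ is again in $\gJ$. The
{\it co-letterplace ideal} of $\gJ$ is
\[ L(\gJ) = (m_{\Gamma\phi} \mid \phi \in \gJ) \sus S. \]

\section{The boxes of a poset ideal} \label{sec:boxes}

Here we define the sets which index the resolution, and prove the one
property of them that the main theorem requires.

The {\it fiber} of $A \sus V$ over $p$ is
$A(p) = \{ i \mid (p,i) \in A \}$. A {\it section} of $A$ is a map
$\phi \colon P \to [n]$, isotone or not, with $\Gamma\phi \sus A$. So the
sections of $A$ form the product $\prod_{p} A(p)$. We let $A_2$ be the set
of all $(p,i) \in A$ with $|A(p)| \geq 2$.

\begin{definition}
A set $A \sus V$ is a {\it box} if all its fibers are nonempty and all its
sections belong to $\gJ$.
\end{definition}

The boxes with $|P|$ elements are the graphs of the maps in $\gJ$. If $A$
is a box and $a \in A$, then $a$ lies on the graph of a section of $A$,
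and $A \setminus \{a\}$ is a box if and only if $a \in A_2$.

\begin{lemma}[Exchange] \label{lem:exchange}
Let $U$ be a union of boxes, let $p$ be minimal among the elements of $P$
with $|U(p)| \geq 2$, and let $i = \min U(p)$. Then $A \cup \{(p,i)\}$ is
a box for every box $A \sus U$.
\end{lemma}

\begin{proof}
Every new section $\phi'$ arises from a section $\phi$ of $A$ by lowering
its value at $p$ to $i$. Since $\phi' \leq \phi$ and $\phi \in \gJ$, it
is enough to see that $\phi'$ is isotone. For $q > p$ we have
$i \leq \phi(p) \leq \phi(q)$. As $U$ is a union of boxes, it has an
isotone section $\psi$ with $\psi(p) = i$. For $q < p$ the fiber $U(q)$
has just one element, so $\phi(q) = \psi(q) \leq \psi(p) = i$.
\end{proof}

\begin{example}
Let $P = \{p < q\}$ and $\gJ = \Hom(P,[3])$, and write a set $A$ as
$A(p)|A(q)$. The maximal boxes are $1|123$, $12|23$ and $123|3$. There
are six boxes with two elements, eight with three and three with four.
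The element $(p,1)$ may be added to any box. The element $(q,1)$ may not
be added to $2|2$, so the minimality of $p$ in the lemma is needed.
\end{example}

In \cite{DFN} the indexing sets are described differently. Let $B(\gJ)$ be
the ideal generated by the $x_{p,i}x_{q,j}$ with $p < q$ and $i > j$,
together with the $m_{\Gamma\phi}$ for isotone maps $\phi \notin \gJ$.
The sets used there are the $A$ such that $m_A$ is a nonzero element of
the image of $L(\gJ)$ in $S/B(\gJ)$. These are the same sets.

\begin{proposition} \label{prop:dictionary}
A set $A \sus V$ is a box if and only if $m_A \in L(\gJ)$ and
$m_A \notin B(\gJ)$.
\end{proposition}

\begin{proof}
Both conditions imply that the fibers of $A$ are nonempty, so assume this.
Two elements in different fibers of $A$ then lie on a common section.
Hence a generator of $B(\gJ)$ of the first kind divides $m_A$ exactly when
some section is not isotone. One of the second kind divides $m_A$ exactly
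when some isotone section is outside $\gJ$. So $m_A \notin B(\gJ)$ if and
only if $A$ is a box, and in that case $m_A \in L(\gJ)$.
\end{proof}

\section{Resolutions of co-letterplace ideals} \label{sec:res}

We first prove the main theorem. Afterwards we relate it to the canonical
module, which plays no part in the proof.

\subsection{The resolution} \label{subsec:res}

Choose a total order on $V$, and let $\alpha(a,A)$ be the number of
elements of $A$ which precede $a$. For $t \geq 0$ let $F_t$ be the free
$S$-module with a basis element $e_A$, of the same multidegree as $m_A$,
for each box $A$ with $|A| = |P| + t$. Define
\[ d(e_A) = \sum_{a \in A_2} (-1)^{\alpha(a,A)}\, x_a\,
   e_{A \setminus \{a\}}. \]

This is a complex. Indeed, in the Koszul complex on all the variables,
the basis elements $e_A$ for which $A$ has an empty fiber span a
subcomplex, and $F_\bullet$ is the subcomplex of the quotient spanned by
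the boxes. Changing the total order only changes the exterior products
$e_A$ by signs. We may therefore assume that each set $\{p\} \times [n]$
is an interval in the order.

Let $\varepsilon \colon F_0 \to L(\gJ)$ be the surjection
$e_{\Gamma\phi} \mapsto m_{\Gamma\phi}$. For a box $A$ with $|P|+1$
elements, the two members of $A_2$ are consecutive in $A$. So
$\varepsilon d(e_A) = \pm(m_A - m_A) = 0$.

\begin{theorem}[{\cite[Theorem 4.5]{DFN}}] \label{thm:main}
The complex
\[ \cdots \longrightarrow F_2 \overset{d}{\longrightarrow} F_1
   \overset{d}{\longrightarrow} F_0
   \overset{\varepsilon}{\longrightarrow} L(\gJ) \longrightarrow 0 \]
is the minimal free resolution of $L(\gJ)$. In particular this resolution
is linear.
\end{theorem}

\begin{proof}
The nonzero entries of $d$ are variables up to sign, so only exactness has
to be shown. Let $z \in F_t$ be a multihomogeneous cycle, where for
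$t = 0$ this means $\varepsilon(z) = 0$. Write
\[ z = \sum_A c_A \frac{m}{m_A}\, e_A \]
with $m$ a monomial and the $c_A \in \kr$ nonzero. Let $U$ be the union of
the boxes occurring in $z$, so that $m_U$ divides $m$. We prove that $z$
is a boundary by induction on $|U|$, and may assume $z \neq 0$.

Some fiber of $U$ has two or more elements. Otherwise $U$ is the only box
in $z$, so $t = 0$ and $\varepsilon(z) = c_U m \neq 0$. Let $a = (p,i)$ be
the element given by Lemma \ref{lem:exchange}.

\medskip
1. {\it Modulo boundaries, every box in $z$ contains $a$.}
If $A$ occurs in $z$ and $a \notin A$, then $A \cup \{a\}$ is a box
contained in $U$, and
\[ d\Bigl(\frac{m}{m_{A \cup \{a\}}}\, e_{A \cup \{a\}}\Bigr)
   = \pm \frac{m}{m_A}\, e_A
   + \bigl(\text{terms whose boxes contain } a\bigr). \]
Subtracting $\pm c_A$ times this from $z$, for each such $A$, leaves a
cycle $z'$ all of whose boxes $C$ satisfy $a \in C \sus U$.

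\medskip
2. {\it Every box $C$ in $z'$ has $C(p) = \{i\}$.}
If not, then $a \in C_2$, so $t \geq 1$ and $e_{C \setminus \{a\}}$ appears
in $d(e_C)$. It appears in the differential of no other term of $z'$,
because all boxes in $z'$ contain $a$. This contradicts $d(z') = 0$.

\medskip
Since $|U(p)| \geq 2$, the union of the boxes in $z'$ is a proper subset
of $U$. By induction $z'$ is a boundary, and hence so is $z$.
\end{proof}

\begin{remark}
We never divided by a coefficient, so the complex is exact over any
commutative ring $\kr$. Also the exchange takes place inside $U$. The proof
therefore applies unchanged to the generalized co-letterplace ideals of
\cite{LW}, where each $\phi(p)$ is confined to a prescribed subset of
$[n]$ and $\gJ$ is a poset ideal among such isotone maps.
\end{remark}

\subsection{The canonical module} \label{subsec:can}

In \cite{DFN} the resolution is presented as Yanagawa's complex of a
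canonical module. We verify that $F_\bullet$ is this complex, following
the linkage computation of Nematbakhsh \cite[Section 3]{Nem}.

For a squarefree monomial ideal $K$, the {\it Alexander dual} $K^\vee$ is
the Stanley-Reisner ideal of the simplicial complex
$\{ G \sus V \mid m_{G^c} \in K \}$. For $K = L(\gJ)$ we call this complex
$\Delta(\gJ)$. Its facets are the sets $(\Gamma\phi)^c$ with
$\phi \in \gJ$. Writing $\fp_\phi = (x_a \mid a \in \Gamma\phi)$, we thus
have
\[ I := L(\gJ)^\vee = \bigcap_{\phi \in \gJ} \fp_\phi. \]
The canonical module of $S/I$ is
$\omega = \Ext_S^{|P|}(S/I, S(-\mathbf{1}))$, where $\mathbf{1}$ is the
multidegree of $m_V$. Let $\omega_G$ be its part in the multidegree of
$m_G$. The complex $\gL(\omega)$ of Yanagawa \cite{Yan}, in the notation
of \cite{DFN}, has terms
$\gL_j(\omega) = \bigoplus_{|A| = j} \omega_{A^c} \otimes_\kr S$. Here
$\omega_{A^c}$ is given the multidegree of $m_A$, and the differential is
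\[ u \otimes 1 \mapsto \sum_{a \in A} (-1)^{\alpha(a,A^c)}\,
   x_a u \otimes x_a, \qquad u \in \omega_{A^c}. \]

\begin{proposition}
There is an isomorphism of multigraded complexes
$F_\bullet \cong \gL_{|P| + \bullet}(\omega)$.
\end{proposition}

\begin{proof}
The monomials $\prod_{i} x_{p,i}$, for $p \in P$, form a regular sequence
with product $m_V$. They generate the ideal
$\fc = \bigcap_\phi \fp_\phi \sus I$, the intersection being over all maps
$\phi \colon P \to [n]$. If $f_1, \ldots, f_r$ is an $N$-regular sequence
annihilating $M$, then $\Ext^r(M,N) \cong \Hom(M, N/(f_1,\ldots,f_r)N)$
\cite[Lemma 1.2.4]{BH}, with a twist by the sum of the degrees of the
$f_j$ in the graded case. Hence
\[ \omega \cong (\fc : I)/\fc
   = \Bigl(\bigcap_{\phi \notin \gJ} \fp_\phi\Bigr) \Big/ \fc \]
as multigraded modules, where $\phi$ runs over all maps outside $\gJ$.

Now $m_{A^c} \notin \fp_\phi$ means that $\phi$ is a section of $A$. So
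$\omega_{A^c}$ is nonzero exactly when $A$ has a section and has none
outside $\gJ$, that is, when $A$ is a box. It is then spanned by
$m_{A^c}$, and for $a \in A$ the product $x_a m_{A^c}$ is nonzero in
$\omega$ exactly when $a \in A_2$. Put $s(A) = \sum_{a \in A} \alpha(a,V)$.
Since $\alpha(a,A) + \alpha(a,A^c) = \alpha(a,V)$, the map
$e_A \mapsto (-1)^{s(A)} m_{A^c} \otimes 1$ commutes with the
differentials.
\end{proof}

\section{Simplicial balls and spheres} \label{sec:spheres}

We end with the balls and spheres of \cite[Section 5]{DFN}. When $P$ is an
antichain and $n = 2$, the boundary spheres are those of Bier
\cite{Bier, BPSZ}. We assume $n \geq 2$, since for $n = 1$ the only face
of $\Delta(\gJ)$ is the empty set.

As in \cite{DFN} we use the following criterion
\cite[Theorem 11.4]{Bj}. A pure shellable simplicial complex in which
every codimension one face lies in at most two facets is a piecewise
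linear (PL) ball or sphere. It is a ball exactly when some codimension one
face lies in only one facet, and such faces generate its boundary. The
shelling below corresponds to the linear quotients of \cite{FGH}.

\begin{theorem}[{\cite[Theorems 5.1 and 5.2]{DFN}}]
If $P$ is an antichain and $\gJ = \Hom(P,[n])$, then $\Delta(\gJ)$ is a
PL sphere. In all other cases it is a PL ball. Its boundary is then the PL
sphere consisting of the faces $G$ such that $G^c$ is not a box, and is
defined by the Gorenstein ideal $(L(\gJ) \cap B(\gJ))^\vee$ of codimension
$|P| + 1$.
\end{theorem}

\begin{proof}
List $P$ along a linear extension and order $\gJ$ lexicographically. Let
$\psi$ come before $\phi$, and let $p$ be the first element where they
differ. Lemma \ref{lem:exchange}, for $U = \Gamma\phi \cup \Gamma\psi$,
shows that $\Gamma\phi \cup \{(p,\psi(p))\}$ is a box. Its second section
$\phi'$ is in $\gJ$ and comes before $\phi$. The facets of $\phi$ and
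$\phi'$ meet in codimension one, and their intersection contains the
intersection of the facets of $\phi$ and $\psi$. So the order is a
shelling.

The complement of a codimension one face has exactly two sections. The
face thus lies in at most two facets, and in only one precisely when one
of the two sections is outside $\gJ$. Let $\Sigma$ be generated by the
faces of the latter kind. A face $G$ of $\Delta(\gJ)$ is in $\Sigma$ if
and only if $G^c$ has two sections differing in a single value, one in
$\gJ$ and one not. Now $G^c$ has a section in $\gJ$, and any two of its
sections are connected by changing one value at a time. Hence
$G \in \Sigma$ if and only if $G^c$ is not a box.

In particular $\Delta(\gJ)$ is a sphere exactly when $V$ is a box. This
says that every map $P \to [n]$ is in $\gJ$, which is the exceptional case
in the statement. Otherwise $\Delta(\gJ)$ is a ball with boundary
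$\Sigma$. By Proposition \ref{prop:dictionary}, a set $G$ is in $\Sigma$
if and only if $m_{G^c} \in L(\gJ) \cap B(\gJ)$, and this gives the ideal
of $\Sigma$. It is Gorenstein because $\Sigma$ is a sphere
\cite[Section 5.6]{BH}, and it has codimension $|P|+1$ because the facets
of $\Sigma$ have $|V| - |P| - 1$ elements.
\end{proof}

\end{document}
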